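\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defi}[equation]{Definition}
\newtheorem{question}[equation]{Question}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\ord}{ord}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
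\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\fin}{\mathrm{fin}}

\begin{document}

\title[Periodic points and expansive subdynamics]{Periodic points determine the expansive subdynamics of an algebraic $\Z^d$-action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be an action of $\Z^d$ by automorphisms of a compact abelian group whose dual is a finitely generated module over $\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. Suppose that each subgroup of finite index in $\Z^d$ fixes only finitely many points. We show that the numbers of these fixed points determine which subspaces of $\R^d$ are expansive for $\alpha$. This extends a theorem of Miles and Ward from entropy rank one to all expansive algebraic actions. The same numbers determine the complex variety of the dual module, with its components of every dimension, up to the inversion $z\mapsto z^{-1}$.
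\end{abstract}

\maketitle

\section{Introduction}

Consider an action $\alpha$ of $\Z^d$ by homeomorphisms of a compact metric space $(X,\rho)$. Following Boyle and Lind~\cite{BL}, a linear subspace $L\subseteq\R^d$ is called \emph{expansive} for $\alpha$ if there are $\epsilon,t>0$ with the following property: two points $x,x'$ are equal as soon as $\rho(\alpha^ax,\alpha^ax')\le\epsilon$ for all $a\in\Z^d$ within distance $t$ of $L$. The action itself is expansive if $\R^d$ is. The collection of expansive subspaces, known as the expansive subdynamics of $\alpha$, organizes the behavior of the subactions of lower rank.

A much more elementary invariant of $\alpha$ is its \emph{periodic data}. By this we mean the function which assigns to a subgroup $\Lambda$ of finite index in $\Z^d$ the cardinality of
$$\Fix_\Lambda(\alpha):=\{x\in X : \alpha^ax=x\text{ for all }a\in\Lambda\}.$$
This function makes no reference to the topology of $X$, and for general actions one cannot expect it to see the subdynamics. The situation is more rigid for \emph{algebraic} actions, in which $X$ is a compact metrizable abelian group and each $\alpha^a$ is an automorphism. For instance, Lind, Schmidt and Ward~\cite{LSW} showed that the entropy of an expansive algebraic action is the growth rate of its periodic points.

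\begin{question}
\label{question}
Does the periodic data of an expansive algebraic $\Z^d$-action determine its expansive subdynamics?
\end{question}

In~\cite{MW}, Miles and Ward gave a positive answer for actions of entropy rank one, that is, when the individual automorphisms $\alpha^a$ have finite entropy (see also their survey~\cite{MW2}). Such an action is assembled from finitely many global fields. Its nonexpansive hyperplanes are finite in number, and the fixed points of $\alpha^a$ are counted by a product of absolute values. In higher entropy rank the subdynamics was described by Einsiedler, Lind, Miles and Ward~\cite{ELMW} in terms of amoebas and tropical varieties (see also~\cite{EKL}). There the nonexpansive hyperplanes come in continuous families, and in general there is no product formula for the periodic points. As far as we know, Question~\ref{question} has remained open in this setting.

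We answer Question~\ref{question} affirmatively, with no restriction on the entropy rank (Theorem~\ref{main dynamical}). In characteristic zero we recover much more than the subdynamics, namely the variety which defines the action, up to inversion (Theorem~\ref{main algebraic}). As an example, take the $\Z^3$-action dual to
$$\Z[u_1^{\pm1},u_2^{\pm1},u_3^{\pm1}]/(1+u_1+u_2,\ u_3-2),$$
which has entropy rank two. Among all actions defined by prime ideals, it shares its periodic data only with its time reversal. For $d=1$, statements of this kind go back to the work of Fried~\cite{Fried} and Hillar~\cite{Hillar} on cyclic resultants.

Our proof cuts the dual module down to dimension one by equations $u^a=1$. The main difficulty is that the support of the module may have components of several dimensions. The small components affect the subdynamics, but after such a cut they leave only a bounded trace in the counts. We show that this bounded term can be isolated exactly, and that by duality it is again a counting function of the same kind, attached to a complex of modules with smaller support. Repeating this step, we reach each component in turn. Expansions of the length of a quotient by parameters as a sum of terms of decreasing dimension are known in local algebra from the work of Cuong~\cite{Cuong} and of Cuong and Quy~\cite{CQ}. Their parameters are chosen inside certain annihilator ideals, which we are not free to do, so we give a separate argument.

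Section~\ref{statements} contains the notation and the precise statements. Section~\ref{dimension one} treats supports of dimension one, and Section~\ref{descent} constructs the complex which lowers the dimension. The theorems are proved in Section~\ref{proofs}.

\section{Statement of the results}
\label{statements}

Let $R:=\Z[u_1^{\pm1},\dots,u_d^{\pm1}]$. We write $u^a:=u_1^{a_1}\cdots u_d^{a_d}$ for $a\in\Z^d$, and we denote by $*$ the involution of $R$ which sends $u^a$ to $u^{-a}$. By the dimension and the characteristic of a prime ideal $\p$ we mean the Krull dimension and the characteristic of $R/\p$. The ring $R$ is regular, and a prime of dimension $r$ has height $d+1-r$. A finitely generated $R$-module is finite exactly when its support consists of maximal ideals. For a closed set $Z\subseteq\Spec R$, we let $Z(\C)\subseteq(\C^*)^d$ be its set of complex points, and we let $Z_p$ be its fiber over the prime number $p$.

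By Pontryagin duality, algebraic $\Z^d$-actions correspond to countable $R$-modules. We write $\alpha_M$ for the action dual to $M$. For any subgroup $\Lambda\subseteq\Z^d$, let $\fb_\Lambda$ be the ideal generated by the $u^a-1$ with $a\in\Lambda$. Then $\Fix_\Lambda(\alpha_M)$ is dual to $M/\fb_\Lambda M$, and we put
$$F_M(\Lambda):=|\Fix_\Lambda(\alpha_M)|=|M/\fb_\Lambda M|\in\{1,2,\dots\}\cup\{\infty\}.$$

\begin{defi}
A closed set $Z\subseteq\Spec R$ is \emph{admissible} if $Z(\C)$ contains no torsion point of $(\C^*)^d$.
\end{defi}

Suppose that $M$ is finitely generated. If $\Lambda$ has finite index, then $M/\fb_\Lambda M$ is a finitely generated abelian group with support $\Supp M\cap V(\fb_\Lambda)$. Hence the periodic data of $\alpha_M$ is finite if and only if $\Supp M$ is admissible. By a theorem of Schmidt \cite[\S\S5--6]{Schmidt}, an action $\alpha_M$ is expansive if and only if $M$ is finitely generated and $(\Supp M)(\C)$ has no point with $|z_1|=\dots=|z_d|=1$. So the following result applies to all expansive algebraic actions.

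\begin{thm}
\label{main dynamical}
Let $M$ and $M'$ be finitely generated $R$-modules such that $F_M(\Lambda)=F_{M'}(\Lambda)<\infty$ for every subgroup $\Lambda$ of finite index in $\Z^d$. Then a subspace of $\R^d$ is expansive for $\alpha_M$ if and only if it is expansive for $\alpha_{M'}$.
\end{thm}

For the algebraic statement behind Theorem~\ref{main dynamical} we need tropical varieties. Let $Z$ be a closed subset of $\Spec R/pR$. We let $\Trop(Z)$ be the set of \emph{nonzero} $v\in\R^d$ such that no element of the ideal of $Z$ in $R/pR$ has exactly one monomial $u^a$ minimizing $a\cdot v$. We abbreviate $\Trop(V(\p))$ to $\Trop(\p)$, and $A\cup-A$ to $\pm A$. We will use the following standard facts (see \cite{BG} and \cite[Chapter~3]{MS}).
\begin{itemize}
\item The set $\Trop(Z)$ is the union of the sets $\Trop(\p)$ over the minimal primes $\p$ of $Z$.
\item If $\p$ has dimension $r$, then $\Trop(\p)\cup\{0\}$ is a finite union of rational polyhedral cones of dimension $r$. It is the tropical variety of each geometric component of $V(\p)$.
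\item If $r=1$, then $\Trop(\p)$ is the union of the open rays spanned by the nonzero vectors $(\ord_wu_1,\dots,\ord_wu_d)$, where $w$ runs over the places of the fraction field of $R/\p$.
\end{itemize}

\begin{thm}
\label{main algebraic}
Let $1\le k\le d$. Let $M$ and $M'$ be finitely generated $R$-modules whose supports $W$ and $W'$ are admissible and have dimension at most $k$. Assume that $F_M(\Lambda)=F_{M'}(\Lambda)$ for every subgroup $\Lambda\subseteq\Z^d$ of rank $k$. Then
\begin{enumerate}
\item[(i)] $W(\C)\cup W(\C)^{-1}=W'(\C)\cup W'(\C)^{-1}$;
\item[(ii)] $\pm\Trop(W_p)=\pm\Trop(W'_p)$ for every prime number $p$;
\item[(iii)] $\alpha_M$ and $\alpha_{M'}$ have the same expansive subspaces.
\end{enumerate}
\end{thm}

An admissible set has dimension at most $d$, so Theorem~\ref{main dynamical} is the case $k=d$ of (iii). For $k=1$ the hypothesis concerns the fixed points of single automorphisms, which is the setting of~\cite{MW}.

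\begin{cor}
\label{prime actions}
Let $\p$ and $\p'$ be prime ideals of $R$, with $\p$ of characteristic zero. If $\alpha_{R/\p}$ and $\alpha_{R/\p'}$ have the same finite periodic data, then $\p'=\p$ or $\p'=\p^*$. Thus $\alpha_{R/\p'}$ is algebraically conjugate to $\alpha_{R/\p}$ or to its time reversal $a\mapsto\alpha_{R/\p}^{-a}$.
\end{cor}

The proof of Theorem~\ref{main algebraic} has two steps:
\begin{enumerate}
\item[(a)] in dimension one, we separate the counting function into a part of characteristic zero, a part of positive characteristic and a periodic part, each of which is determined by the whole (Proposition~\ref{comparison});
\item[(b)] we identify the periodic part of a one-dimensional slice with the counting function of a complex of smaller dimension (Proposition~\ref{duality}), in which the small components of $M$ are still present (Proposition~\ref{survival}).
\end{enumerate}

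\begin{remark}
\label{sharpness}
We comment on the limits of these statements.

The inversion and the signs cannot be removed. Indeed, $\fb_\Lambda^*=\fb_\Lambda$, so any direct summand of $M$ may be twisted by $*$ without changing $F_M$.

Finite generation is also needed. Adding the field $\Q(u_1,\dots,u_d)$ to $M$ as a direct summand destroys expansiveness and leaves the periodic data unchanged.

The exact analogue of (i) fails in characteristic $p$. The polynomials $f=u_1^5+u_1^2+1$ and $g=u_1^5+u_1^4+u_1^3+u_1^2+1$ are irreducible over $\F_2$, and neither is the reciprocal of the other. All their roots have order $31$, from which one sees that $R/(2,f)$ and $R/(2,g)$ have the same periodic data. The geometric components in this example are translates of subtori. We do not know whether the periodic data determines, up to inversion, an irreducible curve over $\F_p$ which lies in no proper algebraic subgroup.
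\end{remark}

\section{The case of dimension one}
\label{dimension one}

Even though our theorems concern modules, the induction requires complexes. From now on, a \emph{complex} is a bounded complex of finitely generated $R$-modules, indexed homologically and considered up to quasi-isomorphism. Its support is the union of the supports of its homology modules. For a finitely generated module $N$, we let $N_\fin$ be its largest finite submodule, and we let $N[y]$ be the kernel of multiplication by $y\in R$.

For a tuple $\ba=(a_1,\dots,a_s)$ of elements of $\Z^d$, let $K(\ba)$ be the Koszul complex on $u^{a_1}-1,\dots,u^{a_s}-1$, placed in degrees $0,\dots,s$. Let $\fb_\ba$ be the ideal generated by these $s$ elements. The \emph{counting function} of a complex $P$ is
$$h_P(\ba):=|H_0(P\otimes K(\ba))|.$$
For a module $M$ placed in degree $0$, we have $h_M(\ba)=F_M(\Z a_1+\dots+\Z a_s)$.

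\begin{defi}
\label{generic}
A property holds for \emph{generic} $a\in\Z^d$ if it holds for all $a$ outside a finite union of proper subspaces of $\R^d$. Recursively, it holds for generic $(a_1,\dots,a_s)$ if, for generic $(a_1,\dots,a_{s-1})$, it holds for generic $a_s$.
\end{defi}

Note that the subspaces which $a_i$ must avoid may depend on $a_1,\dots,a_{i-1}$. If $a_i$ avoids them, then so do its nonzero multiples. Finitely many generic conditions can be imposed simultaneously.

\begin{lemma}
\label{cutting}
Let $Z$ be admissible. For generic $a$, none of the elements $u^{ja}-1$ with $j\ge1$ vanishes identically on a component of $Z$ of positive dimension. Consequently, for generic $\ba=(a_1,\dots,a_s)$ we have
$$\dim\bigl(Z\cap V(\fb_\ba)\bigr)\le\max(\dim Z-s,\,0).$$
\end{lemma}

\begin{proof}
Let $\p\in Z$ have positive dimension. Suppose that the group $\{a: u^a-1\in\p\}$ has rank $d$. Then all the $u_i$ are roots of unity in $R/\p$. In positive characteristic this makes $R/\p$ finite, and in characteristic zero it gives a torsion point of $Z(\C)$. Both are impossible, so the group spans a proper subspace. This proves the first assertion, and the second follows by induction on $s$.
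\end{proof}

The next formula is a version of the count of periodic points in~\cite{CEW}. If $\p$ has dimension one, then the fraction field of $R/\p$ is a global field. We let $S_\p$ be the finite set of its non-archimedean places $w$ for which the vector
$$\nu_w:=(\ord_wu_1,\dots,\ord_wu_d)$$
is nonzero. We denote by $q_w$ the cardinality of the residue field at a place $w$.

\begin{lemma}
\label{product}
Let $\p$ have dimension one. If $u^a-1\notin\p$ and $a\cdot\nu_w\ne0$ for all $w\in S_\p$, then
$$|R/(\p,u^a-1)|=\prod_{z\in V(\p)(\C)}|z^a-1|\ \prod_{w\in S_\p}q_w^{\max(0,\,-a\cdot\nu_w)}.$$
If $\p$ has positive characteristic, this equals $\prod_{w\in S_\p}q_w^{|a\cdot\nu_w|/2}$.
\end{lemma}

\begin{proof}
Put $y=u^a-1$. The normalization $\mathcal O$ of $R/\p$ is the ring of $S_\p$-integers, and $R/\p$ has finite index in it. Hence $|R/(\p,y)|=|\mathcal O/y\mathcal O|$, which is the product of $q_w^{\ord_wy}$ over the non-archimedean places outside $S_\p$. For $w\in S_\p$ we have $\ord_wy=\min(0,a\cdot\nu_w)$, so the first assertion follows from the product formula. In positive characteristic there are no complex points, and the product formula for $u^a$ gives $\prod_{w\in S_\p}q_w^{a\cdot\nu_w}=1$. This yields the second assertion.
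\end{proof}

We also need a variant of the theorems of Fried and Hillar which allows a periodic factor. The use of a group ring for this purpose is due to Hillar~\cite{Hillar}.

\begin{lemma}
\label{Fried}
Let $(m_b)_{b\in\C^*}$ be integers, almost all zero, with $m_b=0$ when $b$ is a root of unity. Suppose that
$$\prod_b(b^j-1)^{m_b}=c^j\theta(j)\quad\text{for all }j\ge1,$$
where $c\in\C^*$ and $\theta$ is periodic. Then $m_b+m_{1/b}=0$ for every $b$.
\end{lemma}

\begin{proof}
Let $G\subseteq\C^*$ be generated by $c$, by the $b$ with $m_b\neq0$, and by the roots of unity of order dividing a period of $\theta$. Choose a homomorphism $\gamma:G\to\R$ whose kernel is the torsion subgroup. We grade the group ring $\C[G]$ by $\gamma$. By Vandermonde's determinant, the map $[g]\mapsto(g^j)_{j\ge1}$ embeds $\C[G]$ in the ring of complex sequences. The sequence $\theta$ is the image of a nonzero element of degree $0$.

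Put $e_b=m_b+m_{1/b}$ for $b\in G$ with $\gamma(b)>0$. Using $b^{-j}-1=b^{-j}(1-b^j)$ and clearing denominators, we can write the hypothesis as
$$\prod_{e_b>0}(1-[b])^{e_b}=\Theta\prod_{e_b<0}(1-[b])^{-e_b},$$
with $\Theta\in\C[G]$ nonzero and homogeneous. The components of lowest degree give $\Theta=1$. If some $e_b$ is nonzero, let $\delta$ be the least value of $\gamma(b)$ among such $b$. Then the components of degree $\delta$ give $\sum_{\gamma(b)=\delta}e_b[b]=0$, which is absurd.
\end{proof}

It is convenient to have a single term for the two kinds of conclusion in Theorem~\ref{main algebraic}.

\begin{defi}
Let $Z\subseteq\Spec R$ be closed. A prime $\p$ of characteristic zero is \emph{covered} by $Z$ if $\p\in Z$ or $\p^*\in Z$. A prime $\p$ of characteristic $p$ is \emph{covered} by $Z$ if $\Trop(\p)\subseteq\pm\Trop(Z_p)$.
\end{defi}

\begin{prop}
\label{comparison}
Let $Q$ and $Q'$ be complexes with admissible supports of dimension at most one. Assume that $h_Q(a)=h_{Q'}(a)$ for generic $a\in\Z^d$. Then
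\begin{enumerate}
\item[(i)] every prime of dimension one in $\Supp H_0(Q)$ is covered by $\Supp Q'$;
\item[(ii)] $|H_0(Q)_\fin|\cdot|H_{-1}(Q)_\fin|=|H_0(Q')_\fin|\cdot|H_{-1}(Q')_\fin|$.
\end{enumerate}
\end{prop}

\begin{proof}
For each prime $\p$ of dimension one, put
$$n_\p:=\length H_0(Q)_\p-\length H_0(Q')_\p.$$
Let $a$ be generic, let $j\ge1$, and put $y=u^{ja}-1$. Let $N$ be a finitely generated module supported on $\Supp Q\cup\Supp Q'$. By Lemma~\ref{cutting}, both $N/yN$ and $N[y]$ are finite; in particular $N[y]=N_\fin[y]$. The quotient $|N/yN|/|N[y]|$ is multiplicative in exact sequences and equals $1$ for finite $N$. So a prime filtration of $N$ gives
$$|N/yN|=|N_\fin[y]|\prod_{\dim\p=1}|R/(\p,y)|^{\length N_\p}.$$
We combine this with the exact sequence
$$0\to H_0(Q)/yH_0(Q)\to H_0(Q\otimes K(ja))\to H_{-1}(Q)[y]\to0$$
and with the same sequence for $Q'$. The equality $h_Q(ja)=h_{Q'}(ja)$ becomes
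\begin{equation}
\label{basic identity}
\theta(j)\prod_{\dim\p=1}|R/(\p,u^{ja}-1)|^{n_\p}=1\quad\text{for all }j\ge1,
\end{equation}
where
$$\theta(j):=\frac{|H_0(Q)_\fin[y]|\cdot|H_{-1}(Q)_\fin[y]|}{|H_0(Q')_\fin[y]|\cdot|H_{-1}(Q')_\fin[y]|}.$$
The function $\theta$ is positive and periodic, because $u^a$ acts with finite order on a finite module.

We begin with characteristic zero. For a complex point $z$ of a one-dimensional prime $\p$, put $n_z=n_\p$; for all other $z$, put $n_z=0$. The product of $z^{ja}-1$ over $V(\p)(\C)$ is a norm, hence real. By Lemma~\ref{product}, squaring~\eqref{basic identity} therefore gives
$$\prod_z\bigl((z^a)^j-1\bigr)^{2n_z}=c^j\theta(j)^{-2},$$
where $c>0$ does not depend on $j$. When $n_z\ne0$, the number $z^a$ is not a root of unity, by Lemma~\ref{cutting}. Thus Lemma~\ref{Fried} applies with $m_b=2\sum_{z^a=b}n_z$, and we obtain
$$\sum_z(n_z+n_{z^{-1}})\,z^a=\frac12\sum_b(m_b+m_{1/b})\,b=0.$$
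This holds for generic $a$, and in particular for all lattice points in some nonempty open convex cone. These points form a semigroup which generates $\Z^d$. By the linear independence of characters, $n_z+n_{z^{-1}}=0$ for all $z$. In other words,
\begin{equation}
\label{characteristic zero}
n_\p+n_{\p^*}=0\quad\text{if $\p$ has characteristic zero.}
\end{equation}

Since $|R/(\p,y)|=|R/(\p^*,y)|$, the factors of characteristic zero now cancel in~\eqref{basic identity}. By Lemma~\ref{product}, what remains is $\theta(j)\prod_pp^{jE_p(a)}=1$, where
$$E_p(a):=\frac12\sum_{\p\ni p}n_\p\sum_{w\in S_\p}(\log_pq_w)\,|a\cdot\nu_w|$$
is an integer. As $\theta$ is periodic, this forces $\prod_pp^{E_p(a)}=1$. Hence $\theta$ is identically $1$, and each $E_p(a)$ vanishes. Choosing $j$ so that $u^{ja}$ acts trivially on the four finite modules in the definition of $\theta$, we get~(ii).

For (i), let $\p\in\Supp H_0(Q)$ have dimension one. We may assume that $\p\notin\Supp Q'$, so that $n_\p>0$. Observe that every prime $\q$ with $n_\q<0$ lies in $\Supp Q'$. If $\p$ has characteristic zero, then $\p^*\in\Supp Q'$ by~\eqref{characteristic zero}.

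Suppose that $\p$ has characteristic $p$. By homogeneity and continuity, the expression $E_p$ vanishes on all of $\R^d$. The functions $a\mapsto|a\cdot\nu|$, for pairwise nonproportional nonzero vectors $\nu$, are linearly independent, since they fail to be differentiable along distinct hyperplanes. So for each $w\in S_\p$, the positive term of $E_p$ coming from $w$ is cancelled by terms with proportional vectors. Thus there are a prime $\q\ni p$ with $n_\q<0$ and a place $w'\in S_\q$ such that $\nu_w\in\R\nu_{w'}$. Therefore $\Trop(\p)\subseteq\pm\Trop((\Supp Q')_p)$, as required.
\end{proof}

\section{Lowering the dimension by duality}
\label{descent}

We write $P[n]$ for the shift of a complex by an integer $n$, so that $H_i(P[n])=H_{i-n}(P)$. We let $P\to\tau P$ be the truncation which preserves $H_i(P)$ for $i\le0$ and kills it for $i>0$. Since $K(\ba)$ consists of free modules in nonnegative degrees, we have
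\begin{equation}
\label{truncation}
H_0(P\otimes K(\ba))\cong H_0(\tau P\otimes K(\ba)).
\end{equation}
Let $DP:=\RHom_R(P,R)[d+1]$. This is again a complex in our sense, because $R$ has finite global dimension. For $1\le s\le d$ we define
$$\epsilon_sP:=\tau\bigl(D(\tau P)[1-s]\bigr)\qquad\text{and}\qquad\partial_sP:=\epsilon_sP\oplus\epsilon_s(P[1]).$$
These operations commute with localization. The facts about grade and Cohen--Macaulay modules used below can be found in \cite[Chapters~1--3]{BH}.

Suppose that $\dim\Supp P\le s$, and let
$$B_s(P):=\bigcup_i\ \bigcup_{c>d+1-s}\Supp\Ext^c_R(H_i(P),R)\subseteq\Supp P.$$
A prime in the support of $\Ext^c_R(N,R)$ has height at least $c$, so $\dim B_s(P)\le s-1$. If $\q\notin B_s(P)$, then each nonzero $H_i(P)_\q$ has projective dimension at most $d+1-s$ and grade at least $d+1-s$. It is therefore a Cohen--Macaulay $R_\q$-module of codimension $d+1-s$.

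\begin{prop}
\label{duality}
Let $1\le s\le d$, and let $P$ be a complex with admissible support of dimension at most $s$. Then $\Supp\partial_sP$ is contained in $\Supp P$ and has dimension at most $s-1$. Moreover, for generic $\ba=(a_1,\dots,a_{s-1})$, the complex $Q:=P\otimes K(\ba)$ has the following properties:
\begin{enumerate}
\item[(i)] $\Supp Q\subseteq\Supp P\cap V(\fb_\ba)$, and the latter set has dimension at most one;
\item[(ii)] $H_i(Q)_\q\cong H_i(P)_\q/\fb_\ba H_i(P)_\q$ for all $i$ and all non-maximal primes $\q$;
\item[(iii)] $h_{\partial_sP}(\ba)=|H_0(Q)_\fin|\cdot|H_{-1}(Q)_\fin|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\q\notin B_s(P)$. After localization at $\q$, the homology of $D(H_i(P)[i])$ is concentrated in degree $s-i$. Since $\tau P$ is a successive extension of the $H_i(P)[i]$ with $i\le0$, the homology of $D(\tau P)_\q$ lies in degrees at least $s$. Hence $(\epsilon_sP)_\q=0$. The same applies to $P[1]$, so $\Supp\partial_sP\subseteq B_s(P)$. This proves the first assertion.

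By Lemma~\ref{cutting}, for generic $\ba$ we have
\begin{equation}
\label{position}
\dim\bigl(\Supp P\cap V(\fb_\ba)\bigr)\le1\quad\text{and}\quad\dim\bigl(B_s(P)\cap V(\fb_\ba)\bigr)\le0.
\end{equation}
We will use nothing else about $\ba$. Note that~\eqref{position} is inherited by the shifts and truncations of $P$, and that it gives (i).

For (ii), we may assume that $\q\in\Supp P\cap V(\fb_\ba)$, as otherwise both sides vanish. By~\eqref{position}, the prime $\q$ has height $d$, is minimal in this set, and lies outside $B_s(P)$. So each nonzero $H_i(P)_\q$ is Cohen--Macaulay of dimension $s-1$, and the $s-1$ generators of $\fb_\ba$ form a system of parameters for it. They are then a regular sequence on each of these modules, and (ii) follows.

For (iii), it is enough to prove that
\begin{equation}
\label{half}
h_{\epsilon_sP}(\ba)=|H_0(Q)_\fin|,
\end{equation}
since we may then apply the same identity to $P[1]$. By~\eqref{truncation} we may assume that $P=\tau P$. Then (ii) shows that $H_1(Q)$ is finite.

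Consider the spectral sequence
$$\Ext^c_R(H_i(Q),R)\Longrightarrow\Ext_R^{c+i}(Q,R).$$
The modules $H_i(Q)$ have dimension at most one, so only the columns $c=d$ and $c=d+1$ occur, and the sequence degenerates. Moreover $\Ext^d_R(H_1(Q),R)=0$, because $H_1(Q)$ is finite. Writing $N=H_0(Q)$, we conclude that
$$H_0(DQ)=\Ext^{d+1}_R(Q,R)\cong\Ext^{d+1}_R(N,R).$$
The module $N/N_\fin$ has positive depth at every maximal ideal, so its projective dimension is at most $d$. Hence $\Ext^{d+1}_R(N,R)\cong\Ext^{d+1}_R(N_\fin,R)$. On finite modules the functor $\Ext^{d+1}_R(-,R)$ is exact and fixes each simple module up to isomorphism. Therefore $|H_0(DQ)|=|N_\fin|$.

On the other hand, the Koszul complex is self-dual: $\Hom_R(K(\ba),R)\cong K(\ba)[1-s]$. Thus $DQ\cong(DP)[1-s]\otimes K(\ba)$, and~\eqref{truncation} gives $H_0(DQ)\cong H_0(\epsilon_sP\otimes K(\ba))$. This proves~\eqref{half}.
\end{proof}

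\begin{cor}
\label{step}
Let $1\le s\le d$, and let $P$ and $P'$ be complexes with admissible supports of dimension at most $s$. Assume that $h_P=h_{P'}$ on generic $s$-tuples. Then for generic $\ba=(a_1,\dots,a_{s-1})$:
\begin{enumerate}
\item[(i)] every prime of dimension one in $\Supp H_0(P)\cap V(\fb_\ba)$ is covered by $\Supp P'$;
\item[(ii)] $h_{\partial_sP}(\ba)=h_{\partial_sP'}(\ba)$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $Q=P\otimes K(\ba)$ and $Q'=P'\otimes K(\ba)$. We have $h_Q(a)=h_P(\ba,a)$, and likewise for $Q'$. By Definition~\ref{generic} and Proposition~\ref{duality}(i), the complexes $Q$ and $Q'$ satisfy the hypotheses of Proposition~\ref{comparison} when $\ba$ is generic. A prime as in (i) lies in $\Supp H_0(Q)$, by Proposition~\ref{duality}(ii) and Nakayama's lemma. So (i) follows from Proposition~\ref{comparison}(i). Assertion (ii) follows from Propositions~\ref{comparison}(ii) and~\ref{duality}(iii).
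\end{proof}

It remains to see that the operations $\partial_s$ do not lose the small components of a module. Let $M$ be a finitely generated module with admissible support of dimension at most $k\le d$. We define complexes $M_k,\dots,M_1$ by
\begin{equation}
\label{tower}
M_k:=M\qquad\text{and}\qquad M_{s-1}:=\partial_sM_s.
\end{equation}
By Proposition~\ref{duality}, the support of $M_s$ lies in $\Supp M$ and has dimension at most $s$.

\begin{prop}
\label{survival}
If $\p$ is a minimal prime of $\Supp M$ of dimension $r\ge1$, then $\p\in\Supp H_0(M_r)$.
\end{prop}

\begin{proof}
We localize everything at $\p$. Let $N$ be a nonzero $R_\p$-module of finite length. The ring $R_\p$ is regular of dimension $d+1-r$, so $D(N[i])\cong N^\vee[r-i]$, where $N^\vee=\Ext^{d+1-r}_{R_\p}(N,R_\p)$ has the same length as $N$. Consequently,
$$\epsilon_s(N[i])\cong\begin{cases}N^\vee[r+1-s-i]&\text{if }r+1-s\le i\le0,\\0&\text{otherwise.}\end{cases}$$
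For $s>r$ this gives
$$\partial_sN\cong N^\vee[r-(s-1)]\qquad\text{and}\qquad\partial_s(N[r-s])\cong N^\vee.$$
Now $M_\p$ is nonzero and has finite length. By descending induction, for $r\le s\le k$ the complex $(M_s)_\p$ has exactly one nonzero homology module, which has finite length and lies in degree $0$ or in degree $r-s$. For $s=r$ these two degrees are the same, so $H_0(M_r)_\p\ne0$.
\end{proof}

\section{Proof of Theorems~\ref{main dynamical} and~\ref{main algebraic}}
\label{proofs}

Throughout this section, $M$, $M'$, $W$, $W'$ and $k$ are as in Theorem~\ref{main algebraic}.

In positive characteristic we use the following theorem of Osserman and Payne \cite[Theorem~1.1]{OP}. Let $X$ and $X'$ be irreducible subvarieties of a $d$-dimensional torus over an algebraically closed valued field. Suppose that the intersection of their tropical varieties has dimension $\dim X+\dim X'-d$ near one of its points $v$. Then $v$ lies in the tropical variety of $X\cap X'$. Tropical varieties do not change under extension of the valued field, so this applies to $\overline{\F}_p$ with its trivial valuation.

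\begin{prop}
\label{all covered}
Every minimal prime of $W$ is covered by $W'$.
\end{prop}

\begin{proof}
Let $\p$ be such a prime, let $r$ be its dimension, and put $Z=V(\p)$. If $r=0$, then $\p$ has positive characteristic and $\Trop(\p)$ is empty. So we assume that $r\ge1$.

Define $M_s$ and $M'_s$ by~\eqref{tower}. A generic $k$-tuple generates a subgroup of rank $k$, so $h_{M_k}=h_{M'_k}$ on generic $k$-tuples. Applying Corollary~\ref{step}(ii) repeatedly, we find that $h_{M_r}=h_{M'_r}$ on generic $r$-tuples. We have $Z\subseteq\Supp H_0(M_r)$ by Proposition~\ref{survival}, and we have $\Supp M'_r\subseteq W'$. Hence Lemma~\ref{cutting} and Corollary~\ref{step}(i) show that, for generic $\ba=(a_1,\dots,a_{r-1})$,
\begin{equation}
\label{slices}
\text{every non-maximal prime in }Z\cap V(\fb_\ba)\text{ is covered by }W'.
\end{equation}
If $r=1$, this is the desired conclusion. For $r\ge2$ we distinguish two cases.

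Assume first that $\p$ has characteristic zero. Let $Y=W'\cup(W')^*$, and suppose that $\p\notin Y$. Then $\dim(Z\cap Y)\le r-1$. By Lemma~\ref{cutting}, the set $Z\cap Y\cap V(\fb_\ba)$ has no complex point for generic $\ba$. By~\eqref{slices}, the same is then true of $Z\cap V(\fb_\ba)$.

To reach a contradiction, we construct a tuple $\ba$ which satisfies these generic conditions and for which $Z\cap V(\fb_\ba)$ has a complex point. Let $X_0$ be an irreducible component of $Z(\C)$; it has dimension $r-1$. Suppose that for some $i<r-1$ we have chosen $a_1,\dots,a_i$, together with an irreducible subvariety $X_i\subseteq X_0$ of dimension $r-1-i$ on which $u^{a_1}=\dots=u^{a_i}=1$. Since $X_i$ is infinite, the vectors $a$ for which $u^a$ is constant on $X_i$ form a group of rank less than $d$. Choose $a$ outside this group and outside the subspaces which $a_{i+1}$ must avoid. The function $u^a$ omits only finitely many values on $X_i$, so it takes a value which is a root of unity. For a suitable positive multiple $a_{i+1}$ of $a$, the equation $u^{a_{i+1}}=1$ therefore defines a nonempty hypersurface in $X_i$. We let $X_{i+1}$ be one of its components. After $r-1$ steps we obtain the required point. Hence $\p\in Y$.

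Now assume that $\p$ has characteristic $p$. Let $T=\pm\Trop(W'_p)\cup\{0\}$, which is a closed cone, and suppose that $\Trop(\p)\not\subseteq T$. Write $\Trop(\p)\cup\{0\}$ as a finite union of $r$-dimensional polyhedral cones. Since $T$ is closed, one of these cones $\sigma$ has a point $v_0\notin T$ in its relative interior. Choose $b_1,\dots,b_{r-1}\in\R^d$ whose common orthogonal space meets the span of $\sigma$ exactly in the line $\R v_0$.

We pick $a_1,\dots,a_{r-1}\in\Z^d$ successively, with the direction of $a_i$ close to that of $b_i$. Avoiding finitely many proper subspaces at each step, we arrange that~\eqref{slices} holds and that the $a_i$ define independent linear forms on the span of each of the cones. Let $L$ be the common orthogonal space of the $a_i$. It meets each cone in dimension at most one. If the directions are close enough, then $L$ contains a point $v\in\sigma\setminus T$.

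The space $L$ is the tropical variety of a subtorus of dimension $d-r+1$ over $\overline{\F}_p$ which is contained in $V(\fb_\ba)$. Near $v$ it meets $\Trop(\p)$ in dimension $1=r+(d-r+1)-d$. The theorem of Osserman and Payne then gives $v\in\Trop(Z\cap V(\fb_\ba))$. So $v\in\Trop(\q)$ for some prime $\q\in Z\cap V(\fb_\ba)$, and $\q$ is not maximal since $\Trop(\q)$ is nonempty. By~\eqref{slices} we get $v\in T$, which is a contradiction.
\end{proof}

To pass from supports to dynamics we need two more published results. For a nonzero $v\in\R^d$, let $R_v:=\Z[u^a: a\cdot v\ge0]$, and let $\Log(z):=(\log|z_1|,\dots,\log|z_d|)$. We say that $v$ is \emph{good} for a prime $\p$ if $R/\p$ is a finitely generated module over both $R_v$ and $R_{-v}$, and the line $\R v$ does not meet $\Log V(\p)(\C)$. Let $\alpha_N$ be an expansive algebraic action.
\begin{enumerate}
\item[(A)] The hyperplane $v^\perp$ is expansive for $\alpha_N$ if and only if $v$ is good for every associated prime of $N$ \cite[Lemma~2.9 and Theorem~4.9]{ELMW}.
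\item[(B)] A proper subspace of $\R^d$ is nonexpansive for $\alpha_N$ if and only if it lies in a nonexpansive hyperplane \cite[Theorem~3.6]{BL}.
\end{enumerate}
In positive characteristic the condition in (A) is tropical. This goes back to Bieri and Strebel~\cite{BS}, and we recall the short argument.

\begin{lemma}
\label{good}
If $\p$ has characteristic $p$, then $v$ is good for $\p$ if and only if $v\notin\pm\Trop(\p)$.
\end{lemma}

\begin{proof}
There are no complex points, so it suffices to show that $R/\p$ is finitely generated over $R_v$ exactly when $v\notin\Trop(\p)$. If $v\notin\Trop(\p)$, then $\p$ contains an element $1-f$ such that every exponent $a$ of $f$ satisfies $a\cdot v>0$. Any monomial $u^b$ is congruent to $u^bf^n$ modulo $\p$, and the latter lies in $R_v$ for large $n$. So $R_v$ maps onto $R/\p$.

Conversely, suppose that $R/\p$ is finitely generated over $R_v$, and take $a$ with $a\cdot v>0$. An integral equation for $u^{-a}$ gives an element $1+c_1u^a+\dots+c_nu^{na}$ of $\p$ with all $c_i\in R_v$. Hence $v\notin\Trop(\p)$.
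\end{proof}

We can now prove the results of Section~\ref{statements}.

\begin{proof}[Proof of Theorem~\ref{main algebraic}]
By Proposition~\ref{all covered}, each component of $W$ of characteristic zero lies in $W'$ or in $(W')^*$. Thus $W(\C)\subseteq W'(\C)\cup W'(\C)^{-1}$. Exchanging $M$ and $M'$, we obtain (i).

The fiber $W_p$ is the union of the components of $W$ of characteristic $p$ and of the fibers of its components of characteristic zero. The former have their tropical varieties in $\pm\Trop(W'_p)$ by Proposition~\ref{all covered}. So do the latter, since they lie in $W'_p\cup(W'_p)^*$. By symmetry we obtain (ii).

By (i) and Schmidt's criterion, either both actions are expansive or neither is. In the second case they have no expansive subspaces, so we assume that both are expansive. If $v$ is good for $\p$, then it is good for $\p^*$ and for every prime containing $\p$. By (A) and Lemma~\ref{good}, the hyperplane $v^\perp$ is therefore expansive for $\alpha_M$ if and only if
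\begin{itemize}
\item $v$ is good for every prime of characteristic zero in $W\cup W^*$, and
\item $v\notin\pm\Trop(W_p)$ for every $p$.
\end{itemize}
By (i) and (ii), these conditions do not change when $W$ is replaced by $W'$. So the two actions have the same expansive hyperplanes, and (iii) follows from (B).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main dynamical} and Corollary~\ref{prime actions}]
Finite periodic data implies that the supports are admissible, and hence of dimension at most $d$. So Theorem~\ref{main algebraic} applies with $k=d$, and part (iii) is Theorem~\ref{main dynamical}.

For the corollary, take $M=R/\p$ and $M'=R/\p'$. By part (i), the set $V(\p')(\C)$ is nonempty, so $\p'$ has characteristic zero. Part (i) and the Nullstellensatz then give $\p\cap\p^*=\p'\cap(\p')^*$. Comparing minimal primes, we conclude that $\p'=\p$ or $\p'=\p^*$.
\end{proof}

\end{document}
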